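\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\allowdisplaybreaks

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\title{\textbf{A short proof of explicit $L^2$ bounds\\
for the tails of the Riemann $\zeta$ function}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dona, Helfgott and Zuniga Alterman proved seven explicit bounds for
$\int_T^\infty|\zeta(s)/s|^2dt$ on the lines $0<\Re(s)\leq 1$, using two
separate methods and computer calculations.

We derive all seven, with the same constants and ranges, from one inequality
that is uniform in $\frac12\leq\Re(s)\leq1$. The mean value estimate behind it
is proved in a few lines from $\sgn\leq\tanh+\sech$. Every constant can be
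checked by hand.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Suppose that a smoothed sum has been written as an inverse Mellin transform,
for example
\[
\sum_{n\leq x}d(n)\log\frac xn
=\frac{1}{2\pi i}\int_{2-i\infty}^{2+i\infty}\frac{\zeta(s)^2}{s^2}x^s\,ds,
\]
where $d$ is the divisor function. Moving the line into the critical strip
gives a main term and a remainder integral. A bounded piece of that integral
can be evaluated numerically. For the rest, one needs an explicit upper bound on
\[
I(\sigma,T)=\int_T^\infty\left|\frac{\zeta(\sigma+it)}{\sigma+it}\right|^2dt.
\]
Problems of this kind led Dona, Helfgott and Zuniga Alterman \cite{DHZ22} to
study $I(\sigma,T)$. Our purpose is to give a simple proof of their main
theorem.

\subsection{Methods and results}

The mean square of $\zeta$ was determined asymptotically by Landau and Schnee
for $\sigma>\frac12$ and by Hardy and Littlewood for $\sigma=\frac12$; see
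\cite[Ch.~VII]{Tit86}. The explicit statement that concerns us is
\cite[Thm.~1.1]{DHZ22}.

\begin{theorem}[Dona, Helfgott, Zuniga Alterman]\label{thm:main}
Each of the following expressions is an upper bound for $I(\sigma,T)$ in the
range shown.
\begin{enumerate}[(1)]
\item For $\sigma=1$:
\begin{align*}
&\frac{\pi^2}{6T}+\frac{28.29\log T}{T^2} && (T\geq200).
\end{align*}
\item For $\frac12<\sigma<1$:
\begin{align*}
&\frac{3\pi\zeta(2\sigma)}{5T}
 +\left(18.98-\frac{0.61}{\sigma-\frac12}\right)\frac{1}{T^{2\sigma}}
 && (T\geq200),\\
&\frac{\zeta(2\sigma)}{T}
 +\frac{12.95}{\left(\sigma-\frac12\right)(1-\sigma)T^{2\sigma}} && (T\geq4).
\end{align*}
\item For $\sigma=\frac12$:
\begin{align*}
&\frac{3\pi\log T}{5T}+\frac{7.72}{T} && (T\geq200),\\
&\frac{\log T}{T}+\frac{9.19\sqrt{\log T}}{T} && (T\geq10^{40}).
\end{align*}
\item For $0<\sigma<\frac12$:
\begin{align*}
&\left(\frac{0.5}{\sigma}+\frac{0.95}{\frac12-\sigma}+5.62\right)
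 \frac{1}{T^{2\sigma}}-\frac{2.55\,\zeta(2\sigma)}{T} && (T\geq200),\\
&\frac{\zeta(2-2\sigma)}{2\sigma(2\pi)^{1-2\sigma}T^{2\sigma}}
 +\frac{20.68}{\sigma^2\left(\frac12-\sigma\right)T} && (T\geq4).
\end{align*}
\end{enumerate}
\end{theorem}

The proof in \cite{DHZ22} has two independent halves. The first bound of each
pair comes from Plancherel's identity, with a smoothing polynomial found by a
computer search. The other bounds come from Euler--Maclaurin summation,
Preissmann's form \cite{Pr84} of the weighted Hilbert inequality, two families
of estimates on segments, and an explicit Stirling formula. In both halves the
constants are assembled by machine. Later work \cite{Sim20}, \cite{DZ22},
\cite{SS23} gives much finer mean square formulas for large $T$ on and around
the critical line, by arguments that are themselves long.

We deduce the whole of Theorem~\ref{thm:main} from the following inequality.

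\begin{theorem}\label{thm:one}
For $\frac12\leq\sigma\leq1$ and $T\geq4$,
\[
\int_T^\infty\frac{|\zeta(\sigma+it)|^2}{t^2}\,dt
\leq\left(1+\frac5T\right)\frac{1}{T^2}\sum_{n\leq T}\frac{T+9n}{n^{2\sigma}}.
\]
\end{theorem}

This has the correct main term and is already good at $T=200$, so no second
method is needed for moderate $T$. The deduction also improves several bounds:
$28.29$ becomes $18$, the error coefficients in the second bounds of (2) and (4)
become $13/(1-\sigma)$ and $13/\sigma$, and both bounds in (3) may be replaced
by $(\log T+11)/T$ for $T\geq200$.

The outline is classical, and is also that of \cite[\S4]{DHZ22}: truncate
$\zeta$, take the mean square on a segment, integrate, and reflect. The
simplification has three sources.
\begin{itemize}
\item The mean value estimate is proved directly, with no appeal to the
weighted Hilbert inequality (Proposition~\ref{prop:mean}).
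\item On a segment $[T,U]$, Hermite's formula lets us truncate at $U/3$ rather
than at $U$ (Lemma~\ref{le:trunc}). The resulting saving absorbs the truncation
error, and a comparison with $\sigma=\frac12$ treats all $\sigma\in[\frac12,1]$
at once (\S\ref{sub:right}).
\item The functional equation is used as an inequality with no error term
(Lemma~\ref{le:chi}), and is applied to the tails themselves
(\S\ref{sub:left}).
\end{itemize}
The bounds on $[1,T]$ in \cite[Thm.~1.2]{DHZ22}, an intermediate step there,
are neither needed nor reproved here. We quote only textbook facts: Hermite's
formula, two Fourier integrals, the functional equation, and the non-explicit
form of Stirling's formula.

\section{Three classical tools}

\subsection{Notation}

We write $s=\sigma+it$, and $m,n$ denote positive integers. Throughout,
\[
\theta=|2\sigma-1|,\qquad
J(\sigma,T)=\int_T^\infty\frac{|\zeta(\sigma+it)|^2}{t^2}\,dt,
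\]
so that $I(\sigma,T)\leq J(\sigma,T)$. For $x\geq1$ and $0<a<1$, comparison
with integrals gives
\[
\log x\leq\sum_{n\leq x}\frac1n\leq1+\log x,\qquad
\sum_{n\leq x}\frac{1}{n^a}\leq\frac{x^{1-a}}{1-a},\qquad
\zeta(1+a)\leq\frac{1+a}{a}.
\]
We use these bounds without further comment.

\subsection{Hermite's formula}

The first lemma is a form of the Hardy--Littlewood approximation
\cite[Thm.~4.11]{Tit86}, and its proof is a relative of the contour argument in
\cite[\S4.14]{Tit86}. Other explicit forms appear in \cite{Ka13},
\cite[Lemma~2.10]{DHZ22} and \cite{Ar24}.

\begin{lemma}\label{le:trunc}
Let $N$ be a positive integer. If $0\leq\sigma\leq1$, $t>0$ and
$|s|\leq\pi N$, then
\[
\Bigl|\zeta(s)-\sum_{n<N}n^{-s}\Bigr|\leq\frac{3N^{1-\sigma}}{t}.
\]
\end{lemma}

\begin{proof}
Hermite's formula \cite[\S13.2]{WW27} states that, for $s\neq1$,
\[
\zeta(s)-\sum_{n<N}n^{-s}=\frac{N^{-s}}{2}+\frac{N^{1-s}}{s-1}
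+\int_0^\infty\frac{2\sin(s\arctan(y/N))}{(N^2+y^2)^{s/2}(e^{2\pi y}-1)}\,dy.
\]
The sum of the first two terms has modulus $N^{-\sigma}|2N+s-1|/(2|s-1|)$. This
is at most $2N^{1-\sigma}/t$, because $|2N+s-1|^2\leq4N^2+t^2\leq16N^2$. Since
$|\sin z|\leq\sinh|z|$ and $|s|\arctan(y/N)\leq\pi y$, the integral has modulus
at most
\[
N^{-\sigma}\int_0^\infty\frac{2\sinh\pi y}{e^{2\pi y}-1}\,dy
=N^{-\sigma}\int_0^\infty e^{-\pi y}\,dy
=\frac{N^{-\sigma}}{\pi}\leq\frac{N^{1-\sigma}}{t}.\qedhere
\]
\end{proof}

\subsection{A mean value estimate}

Apart from its constant, the next inequality is due to Montgomery and Vaughan
\cite[Cor.~3]{MV74}; a simplified proof was given by Ramachandra \cite{Ram79}.
Majorizing the sign function is an idea of Beurling and Selberg, which Carneiro
and Littmann \cite{CL24} extended to the weighted Hilbert inequality by means of
a family of band-limited majorants. We use a single majorant, not band-limited,
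which turns $\log(m/n)$ into Hilbert's kernels $1/(m\pm n)$. The link between
those kernels and hyperbolic functions is well known (see for instance
\cite[Rem.~2.2]{Ro26}), although we have not seen it used in this way. The last
step follows Toeplitz's proof of Hilbert's inequality.

\begin{proposition}\label{prop:mean}
For real $T<U$ and any finite sequence of complex numbers $a_n$,
\[
\int_T^U\Bigl|\sum_na_nn^{-it}\Bigr|^2dt
\leq\sum_n\bigl(U-T+2\sqrt2\,\pi n\bigr)|a_n|^2.
\]
\end{proposition}

\begin{proof}
Let $\varphi(t)=\tanh\pi t+\sech\pi t$. Then $\varphi\geq-1$ everywhere, and
$\varphi(t)\geq\tanh^2\pi t+\sech^2\pi t=1$ for $t\geq0$. Hence
\[
w(t)=\tfrac12\bigl(\varphi(t-T)+\varphi(U-t)\bigr)
\]
is non-negative on $\mathbb R$ and at least $1$ on $[T,U]$. It decays
exponentially. Write $\widehat f(u)=\int_{\mathbb R}f(t)e^{-iut}dt$. The
transforms of $\sech\pi t$ and of the derivative of $\tanh\pi t$ are
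$\sech(u/2)$ and $u/\sinh(u/2)$ \cite[3.981.3, 3.982.1]{GR07}. Therefore
\[
\widehat w(u)=\frac{e^{-iuT}-e^{-iuU}}{2i\sinh(u/2)}
+\frac{e^{-iuT}+e^{-iuU}}{2\cosh(u/2)},
\]
where the first fraction equals $U-T$ at $u=0$. For $u=\log(m/n)$ we have
$2\sinh(u/2)=(m-n)/\sqrt{mn}$ and $2\cosh(u/2)=(m+n)/\sqrt{mn}$. So the
integral in the statement is at most
\[
\sum_{m,n}a_m\overline{a_n}\,\widehat w\Bigl(\log\frac mn\Bigr)
=(U-T)\sum_n|a_n|^2+H_+(T)+H_-(U),
\]
where
\[
H_\pm(\tau)=\sum_{m,n}\frac{b_m\overline{b_n}}{m+n}
\pm\sum_{m\neq n}\frac{b_m\overline{b_n}}{i(m-n)},
\qquad b_n=a_nn^{\frac12-i\tau}.
\]

Put $S(x)=\sum_nb_n\sin nx$ and $C(x)=\sum_nb_n\cos nx$. For every integer
$k\neq0$ we have $\int_0^\pi(1-x/\pi)\sin kx\,dx=1/k$. Taking $k=m\pm n$ and
expanding the sine, we get
\[
H_\pm(\tau)=2\int_0^\pi\Bigl(1-\frac x\pi\Bigr)
\bigl(\Re(S\overline C)\pm\Im(S\overline C)\bigr)dx
\leq\sqrt2\int_0^\pi\bigl(|S|^2+|C|^2\bigr)dx.
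\]
By orthogonality, the right side equals $\sqrt2\,\pi\sum_nn|a_n|^2$.
\end{proof}

\subsection{The functional equation}

The following is a variant of an inequality of Rademacher \cite{Rad59}, which
has $|1+s|$ in place of $|s|$. His proof also rests on the maximum principle.

\begin{lemma}\label{le:chi}
For $0<\sigma<\frac12$ and all real $t$,
\[
|\zeta(s)|\leq\left(\frac{|s|}{2\pi}\right)^{\frac12-\sigma}
|\zeta(1-\sigma+it)|.
\]
\end{lemma}

\begin{proof}
We have $\zeta(s)=\chi(s)\zeta(1-s)$, where
$\chi(s)=2(2\pi)^{s-1}\sin(\pi s/2)\Gamma(1-s)$. It is thus enough to show that
\[
h(s)=\log|\chi(s)|+\left(\sigma-\frac12\right)\log\frac{|s|}{2\pi}
\]
is at most $0$ in the strip. In the closed strip, $\chi$ is holomorphic and its
only zero is a simple one at $s=0$. In the open strip,
$\Delta h=2\,\partial_\sigma\log|s|=2\sigma/|s|^2>0$, so $h$ is subharmonic.

On the two edges, $h\leq0$. Indeed $|\chi(\frac12+it)|=1$, while
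$|\Gamma(1-it)|^2=\pi t/\sinh\pi t$ gives
\[
|\chi(it)|^2=\frac{|t|}{2\pi}\tanh\frac{\pi|t|}{2}\leq\frac{|t|}{2\pi}.
\]
As $s\to0$, we have $h(s)=(\sigma+\frac12)\log|s|+O(1)\to-\infty$. As
$|t|\to\infty$, Stirling's formula gives
$|\chi(s)|\sim(|t|/2\pi)^{\frac12-\sigma}$ uniformly in the strip
\cite[(4.12.3)]{Tit86}, so $h(s)\to0$. The maximum principle now gives $h\leq0$.
\end{proof}

\section{Square mean on tails: averaging over segments}

\subsection{The case $\Re(s)\in\left[\frac12,1\right]$}\label{sub:right}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Here $2\sigma=1+\theta$, with $0\leq\theta\leq1$. Denote the sum in the
statement by
\[
\Sigma=\sum_{n\leq T}\left(\frac Tn+9\right)n^{-\theta}.
\]
For a function $f$ of $U\in[T,\infty)$, define the average
$\langle f\rangle=2T^2\int_T^\infty f(U)U^{-3}dU$. Exchanging the order of
integration gives
\[
T^2J(\sigma,T)=\Bigl\langle\int_T^U|\zeta(s)|^2dt\Bigr\rangle,
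\]
and for $a<2$ we have
\begin{equation}\label{eq:moments}
\bigl\langle(U/T)^a\bigr\rangle=\frac{2}{2-a},\qquad
\bigl\langle(U/T)^a\log(U/T)\bigr\rangle=\frac{2}{(2-a)^2}.
\end{equation}
On the segment $T\leq t\leq U$, write $\zeta(s)=D+R$ with
$D=\sum_{n<U/3}n^{-s}$.

\emph{The remainder.} Let $N=\lceil U/3\rceil$. Since $U\geq4$, we have
$N\leq U/2$ and $|s|\leq\sqrt{17}\,U/4\leq\pi U/3\leq\pi N$.
Lemma~\ref{le:trunc} gives $|R|^2\leq9(U/2)^{1-\theta}t^{-2}$. By
\eqref{eq:moments} and $2^\theta\leq1+\theta$,
\begin{equation}\label{eq:R}
\begin{aligned}
\Bigl\langle\int_T^U|R|^2dt\Bigr\rangle
&\leq9\left\langle\Bigl(\frac U2\Bigr)^{1-\theta}
\Bigl(\frac1T-\frac1U\Bigr)\right\rangle\\
&=\frac{9\cdot2^\theta\,T^{-\theta}}{(1+\theta)(2+\theta)}
\leq\frac92\,T^{-\theta}.
\end{aligned}
\end{equation}

\emph{The polynomial.} Put $c_n=(U-T)/n+9$. Since $2\sqrt2\,\pi<9$,
Proposition~\ref{prop:mean} gives
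\[
\int_T^U|D|^2dt\leq\sum_{n<U/3}c_nn^{-\theta}
\leq\sum_{n\leq T}c_nn^{-\theta}
+T^{-\theta}\Bigl(\sum_{n<U/3}c_n-\sum_{n\leq T}c_n\Bigr).
\]
The second inequality holds whichever of $U/3$ and $T$ is larger, because
$c_n(n^{-\theta}-T^{-\theta})$ is non-negative for $n\leq T$ and non-positive
for $n>T$. The expression in parentheses does not depend on $\sigma$. As
$1+\log(U/3)\leq\log U$, it is at most
\[
(U-T)\log(U/T)+3U-9(T-1),
\]
whose average is $\frac32T+6T-9(T-1)=9-\frac32T$ by \eqref{eq:moments}. Also
$\langle c_n\rangle=T/n+9$. Hence
\begin{equation}\label{eq:D}
\Bigl\langle\int_T^U|D|^2dt\Bigr\rangle
\leq\Sigma+9T^{-\theta}-\frac32\,T^{1-\theta}.
\end{equation}

\emph{Conclusion.} By Cauchy--Schwarz,
$|\zeta(s)|^2\leq(1+\frac3T)(|D|^2+\frac T3|R|^2)$. The negative term in
\eqref{eq:D} cancels $\frac T3$ times the bound in \eqref{eq:R}, leaving
\[
T^2J(\sigma,T)\leq\left(1+\frac3T\right)\bigl(\Sigma+9T^{-\theta}\bigr).
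\]
For $T\geq4$ we have $\sum_{n\leq T}1/n\geq2$ and
$\lfloor T\rfloor\geq\frac45T$. Thus
$\Sigma\geq T^{-\theta}(2T+\frac{36}{5}T)\geq9T^{1-\theta}$, that is,
$9T^{-\theta}\leq\Sigma/T$. Finally, $(1+\frac3T)(1+\frac1T)\leq1+\frac5T$.
\end{proof}

\subsection{The case $\Re(s)\in\left(0,\frac12\right)$}\label{sub:left}

A bound for the tails on the line $1-\sigma$ gives one on the line $\sigma$.
Note that $\theta$ has the same value on both lines.

\begin{proposition}\label{prop:reflect}
Let $0<\sigma<\frac12$, so that $\theta=1-2\sigma$, and let $T>0$. Suppose that
$P,Q$ are constants with $J(1-\sigma,u)\leq Pu^{-1}+Qu^{-1-\theta}$ for all
$u\geq T$. Then
\[
I(\sigma,T)\leq\frac{1}{(2\pi)^\theta}
\left(\frac{P}{2\sigma T^{2\sigma}}+\frac{(1+\theta)Q}{T}\right).
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{le:chi} and $|s|^{\theta-2}\leq t^{\theta-2}$. Then write
$t^\theta=T^\theta+\theta\int_T^tu^{\theta-1}du$ and exchange the order of
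integration:
\begin{align*}
(2\pi)^\theta I(\sigma,T)
&\leq\int_T^\infty t^\theta\,\frac{|\zeta(1-\sigma+it)|^2}{t^2}\,dt\\
&=T^\theta J(1-\sigma,T)+\theta\int_T^\infty u^{\theta-1}J(1-\sigma,u)\,du\\
&\leq\left(1+\frac{\theta}{1-\theta}\right)\frac{P}{T^{1-\theta}}
+\frac{(1+\theta)Q}{T}.\qedhere
\end{align*}
\end{proof}

\section{Numerical consequences}

It remains to compare constants.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A=\sum_{n\leq T}n^{-1-\theta}$ and $B=\sum_{n\leq T}n^{-\theta}$, so that
$A\leq B$. For $\frac12\leq\sigma\leq1$, Theorem~\ref{thm:one} reads
$TJ(\sigma,T)\leq(1+5/T)(A+9B/T)$. In particular,
\begin{align}
TJ(\sigma,T)&\leq A+\left(14+\frac{45}{T}\right)\frac BT
&&(T\geq4),\label{eq:four}\\
TJ(\sigma,T)&\leq1.025\left(A+\frac{9B}{T}\right)
&&(T\geq200).\label{eq:twohundred}
\end{align}
We shall use that $3\pi/5>1.88$, and that $\log T>5$ for $T\geq200$. In cases
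(1)--(3) we prove the bounds for $J$, which is at least $I$.

\medskip
\emph{Case (1).} Here $A\leq\pi^2/6$ and $B\leq1+\log T\leq\frac65\log T$, while
$14+45/T\leq15$. So \eqref{eq:four} gives the bound, with $18$ in place of
$28.29$.

\medskip
\emph{Case (2).} Here $A\leq\zeta(2\sigma)$ and
$B\leq T^{1-\theta}/(1-\theta)$. Since $14+\frac{45}{4}<26$, \eqref{eq:four}
gives
\begin{equation}\label{eq:sharp}
J(\sigma,T)\leq\frac{\zeta(2\sigma)}{T}+\frac{13}{(1-\sigma)T^{2\sigma}}
\qquad(T\geq4).
\end{equation}
This implies the second bound, as $13<12.95/(\sigma-\frac12)$. For the first,
we must show that
\begin{equation}\label{eq:goal}
TJ(\sigma,T)\leq\frac{3\pi}{5}\zeta(2\sigma)
+\left(18.98-\frac{1.22}{\theta}\right)T^{-\theta}\qquad(T\geq200).
\end{equation}

If $\theta\leq\frac12$, then $B\leq2T^{1-\theta}$ and
\[
A\leq\zeta(2\sigma)-\int_{T+1}^\infty\frac{du}{u^{1+\theta}}
\leq\zeta(2\sigma)-\frac{T^{-\theta}}{\theta}+T^{-1-\theta}.
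\]
So \eqref{eq:twohundred} gives
\[
TJ(\sigma,T)\leq1.22A+18.45\,T^{-\theta}
\leq1.22\,\zeta(2\sigma)+\left(18.46-\frac{1.22}{\theta}\right)T^{-\theta},
\]
and \eqref{eq:goal} follows.

If $\theta>\frac12$, then $B\leq2\sqrt T$. Since
$18.45/\sqrt{200}<1.31<0.8\,\zeta(2)$, \eqref{eq:twohundred} gives
$TJ(\sigma,T)\leq1.825\,\zeta(2\sigma)$. The last term of \eqref{eq:goal} is
now positive, so \eqref{eq:goal} follows again.

\medskip
\emph{Case (3).} Here $A\leq1+\log T$ and $B\leq T$. For $T\geq200$,
Theorem~\ref{thm:one} gives
\[
TJ(\tfrac12,T)\leq\left(1+\frac5T\right)(\log T+10)\leq\log T+11.
\]
Both bounds follow, since $11<0.88\log T+7.72$ and $11<9.19\sqrt{\log T}$.

\medskip
\emph{Case (4).} Now $\theta=1-2\sigma$. Using $1+\theta\leq e^\theta$, $e<\pi$
and convexity, we have
\begin{equation}\label{eq:factor}
\frac{1+\theta}{(2\pi)^\theta}\leq2^{-\theta}\leq1-\frac\theta2
=2\sigma+\frac\theta2.
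\end{equation}
For $T\geq4$, \eqref{eq:sharp} on the line $1-\sigma$ allows us to take
$P=\zeta(2-2\sigma)$ and $Q=13/\sigma$ in Proposition~\ref{prop:reflect}. We get
\[
I(\sigma,T)\leq\frac{\zeta(2-2\sigma)}{2\sigma(2\pi)^{1-2\sigma}T^{2\sigma}}
+\frac{13}{\sigma T},
\]
which implies the second bound.

For $T\geq200$, \eqref{eq:twohundred} on the line $1-\sigma$ allows us to take
$P=1.025(1+\theta)/\theta$ and $Q=1.025\cdot9/(2\sigma)$. We get
\[
T^{2\sigma}I(\sigma,T)\leq\frac{1+\theta}{(2\pi)^\theta}\cdot
\frac{1.025\,(1+9\theta T^{-\theta})}{2\sigma\theta}.
\]
As $\theta T^{-\theta}\leq1/(e\log T)<\frac1{13}$, the last numerator is less
than $1.9$. By \eqref{eq:factor},
\[
T^{2\sigma}I(\sigma,T)\leq\frac{1.9\,(2\sigma+\theta/2)}{2\sigma\theta}
=\frac{0.475}{\sigma}+\frac{0.95}{\frac12-\sigma}.
\]
This implies the first bound, because $\zeta(2\sigma)<0$.
\end{proof}

\end{document}
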